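\documentclass[letterpaper, 10pt]{article}
\title{Query-Optimal Interpolation of Multi-Valued Polynomial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\par\vspace{3 mm}}
\begin{document}
\maketitle

\begin{abstract}
The radix-$n$ Deutsch-Jozsa algorithm reads the $r$ linear coefficients of an affine function from one quantum query. This paper shows that the same rate of $r$ coefficients per query is asymptotically attainable for polynomials of any fixed degree $d\geq3$, in any fixed radix $n\geq2$, prime or composite. Exactly $(1+o(1))r^{d-1}/d!$ queries are needed to identify such a function with high probability. The best earlier upper bounds over finite alphabets were larger by a factor of $d$. As applications, we lower the leading constant in the Cohen-Litsyn bound on the covering radius of high-order Reed-Muller codes by a factor of $d/2$, and we determine the asymptotic $T$-count of a random CNOT$+T$ operator.
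\end{abstract}

\section{Introduction}

One quantum query to a multi-valued function can be worth many classical ones. Let $f:\Z_n^r\to\Z_n$ be hidden in an oracle $U_f|x\rangle|y\rangle=|x\rangle|y\oplus f(x)\rangle$, where $\oplus$ is addition modulo $n$. Fan \cite{Fan} showed that if $f=A_0\oplus A_1x_1\oplus\cdots\oplus A_rx_r$ is affine, then one query placed between two Fourier transforms returns $A_1,\ldots,A_r$, whatever the radix. The binary case is due to Bernstein and Vazirani \cite{BV}. A polynomial of degree $d$ has about $r^d/d!$ coefficients, so learning it at the same rate would take
\[
k^*=\frac{r^{d-1}}{d!}
\]
queries. A standard counting argument shows that asymptotically no algorithm can do better.
\vspace{3 mm}

The known upper bounds have the right order in $r$ but not this constant. Montanaro \cite{Montanaro} learns multilinear polynomials over finite fields exactly with about $2^{d-1}d\,k^*$ queries. Childs, van Dam, Hung and Shparlinski \cite{CDHS} solved the univariate problem and conjectured that the counting bound is attained in several variables as the field size $q$ tends to infinity. Chen, Childs and Hung \cite{CCH} reached about $k^*$ queries over the complex numbers by means of the Alexander-Hirschowitz theorem \cite{AH}. Over finite fields they obtained $\frac{d}{r+d}\binom{r+d}{d}\sim d\,k^*$ queries with error $O(1/q)$, and conjectured that twice the complex count suffices for large $q$. In radix two, a covering bound of Cohen and Litsyn \cite{CL} also yields about $d\,k^*$ queries, through Lemma 1 below. We know of no earlier bound over a finite alphabet with a smaller leading constant.
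\vspace{3 mm}

Here we prove that $(1+o(1))k^*$ queries suffice for all fixed $n\geq2$ and $d\geq3$ as $r\to\infty$. With a fixed small alphabet, the dimension of a variety says little about its number of points, so we argue with entropy instead. The one deep result that we quote is the entropic polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} earlier applied that theorem to Reed-Muller codes of constant rate, whereas the codes arising here have rate tending to one. Our use of symmetry at a point where increments stabilize is related to their work and to that of Blomenhofer and Casarotti \cite{BC} on secant varieties. The Appendix treats the opposite regime and proves the conjecture of \cite{CCH} for large prime fields.
\vspace{3 mm}

We write $G=\Z_n^r$, $\omega=\exp(2\pi i/n)$, and $\mathcal{F}_n$ for the quantum Fourier transform. The symbols $H$ and $I$ denote Shannon entropy and mutual information, with logarithms to base $n$. Asymptotic notation refers to $r\to\infty$ with $n$ and $d$ fixed.

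\begin{definition}
$P_d$ is the additive group of functions $G\to\Z_n$ given by polynomials over $\Z_n$ of total degree at most $d$. Its dual $P_d^*$ is the group of homomorphisms, or functionals, $P_d\to\Z_n$. We put $N=r^d/d!$.
\end{definition}

Distinct multilinear polynomials give distinct functions, and only $O(r^{d-1})$ of the monomials are not multilinear. Hence $\log|P_d|=\log|P_d^*|=N+O(r^{d-1})$.

\section{The Interpolation Algorithm in Radix \emph{n}}

We begin with the quantities that govern the algorithm.

\begin{definition}
For $x\in G$, let $[x]\in P_d^*$ be evaluation at $x$. The weight of $z\in P_d^*$ is the least $k$ such that $z=\sum_{i=1}^ky_i[x_i]$ with $x_i\in G$ and $y_i\in\Z_n$. The set of functionals of weight at most $k$ is $\cB_k$. The power sum of $X=(x_1,\ldots,x_k)\in G^k$ is $S(X)=\sum_i[x_i]$.
\end{definition}

The next lemma is known for finite fields \cite{CDHS,CCH}, and the same proof works in any radix.

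\begin{lemma}
With $k$ parallel queries, each $f\in P_d$ can be identified with probability $|\cB_k|/|P_d|$. No $k$-query algorithm does better on a uniformly random $f$.
\end{lemma}
\emph{Proof.} Conjugating by $\mathcal{F}_n$ on the $y$-register turns $U_f$ into the phase oracle $|x,y\rangle\mapsto\omega^{yf(x)}|x,y\rangle$. For each $z\in\cB_k$, fix one representation $z=\sum_{i=1}^ky_i[x_i]$ and let $|\bar z\rangle=|x_1,y_1\rangle\cdots|x_k,y_k\rangle$. We query all $k$ registers and then relabel the basis:
\[
|\psi_1\rangle=\sum_{z\in\cB_k}\frac{|\bar z\rangle}{\sqrt{|\cB_k|}}
\;\longrightarrow\;
|\psi_2\rangle=\sum_{z\in\cB_k}\frac{\omega^{z(f)}|\bar z\rangle}{\sqrt{|\cB_k|}}
\;\longrightarrow\;
|\psi_3\rangle=\sum_{z\in\cB_k}\frac{\omega^{z(f)}|z\rangle}{\sqrt{|\cB_k|}}.
\]
The states $|P_d|^{-1/2}\sum_{z\in P_d^*}\omega^{z(g)}|z\rangle$, for $g\in P_d$, form an orthonormal basis. Measuring in this basis gives $g=f$ with probability $|\cB_k|/|P_d|$.

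Conversely, by induction on $k$, the final state of any $k$-query algorithm has the form $\sum_{z\in\cB_k}\omega^{z(f)}|\chi_z\rangle$ with vectors $|\chi_z\rangle$ independent of $f$. Let $\Pi$ project onto their span. For any measurement $\{M_f\}$, the success probabilities sum over $f$ to at most $\sum_f\mathrm{tr}(\Pi M_f)\leq|\cB_k|$. \done

We must therefore show that $\cB_k$ fills almost all of $P_d^*$ when $k$ is close to $k^*$. Most of the work lies in the following theorem, which is proved in Sections 3 and 4.

\begin{theorem}
Let $d\geq3$ and $k=\lceil k^*\rceil$, and let $X$ be uniform in $G^k$. Then $H(S(X))=N-o(r^d)$.
\end{theorem}

This alone gives $\cB_k$ a density of only $n^{-o(r^d)}$. We amplify it with a lemma that combines Marton's coupling method \cite{Marton} with leftover hashing \cite{ILL}.

\begin{lemma}
Let $X\in G^k$ and $W$ be jointly distributed, with $H(X|W)=(1-o(1))kr$. Then $(X,W)$ can be coupled with a uniform $\tilde X\in G^k$, independent of $W$, so that the following holds. For some subgroup $E\leq G$, determined by $W$ and generated by $m=o(r)$ elements, the expected number of indices with $x_i-\tilde x_i\notin E$ is $o(k)$. We call these indices bad.
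\end{lemma}
\emph{Proof.} Write $H(X|W)=(1-\gamma)kr$ and put $m=\lceil r\sqrt\gamma+\sqrt r\rceil$. At first let $E$ be generated by $m$ independent uniform elements.

Let $\mu$ be a distribution on $G$ with entropy $r-\delta$. Under $\mu$, the quantity $\log(|G|\mu(x))$ has mean $\delta$, and its negative part has mean at most $\max_u u\log(1/u)<1$. By Markov's inequality, the points with $|G|\mu(x)>2^{m/2}$ carry mass $O((\delta+1)/m)$. Let $\mu_0$ be the restriction of $\mu$ to the other points. Parseval's identity gives $\sum_\chi|\hat\mu_0(\chi)|^2=|G|\sum_x\mu_0(x)^2\leq2^{m/2}$. By Cauchy-Schwarz, the $\ell^1$ distance between $\mu_0\bmod E$ and the constant measure of equal mass is at most
\[
\Big(\sum_{\chi\neq1,\ \chi|_E=1}|\hat\mu_0(\chi)|^2\Big)^{1/2}.
\]
A nontrivial character is trivial on $E$ with probability at most $2^{-m}$, so this has mean at most $2^{-m/4}$. Thus the total variation distance of $\mu\bmod E$ from uniform has mean $O((\delta+1)/m)$.

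Apply this to the law of $x_i$ given $W,x_1,\ldots,x_{i-1}$. By the chain rule, the sum of the $k$ distances has mean $O(k(\gamma r+1)/m)=o(k)$. For each value of $W$, fix the best $E$. Now generate the pairs $(x_i,\tilde x_i)$ in order. Given $W$ and the earlier pairs, give $x_i$ its conditional law, make $\tilde x_i$ uniform, and couple the two maximally modulo $E$. \done

We can now prove the main theorem. Part 2 is the known counting bound, included for comparison.

\begin{theorem}
Fix $n\geq2$, $d\geq3$ and $\eps>0$, and let $r\to\infty$.

1. At most $(1+\eps)r^{d-1}/d!$ parallel queries identify each $f\in P_d$ with probability $1-o(1)$.

2. Any algorithm making at most $(1-\eps)r^{d-1}/d!$ queries identifies a uniformly random $f\in P_d$ with probability at most $n^{-(\eps-o(1))N}$.

3. For large $r$, at most $(2+\eps)r^{d-1}/d!$ parallel queries identify each $f\in P_d$ with certainty.
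\end{theorem}
\emph{Proof.} Part 2 follows from Lemma 1 and $|\cB_k|\leq n^{k(r+1)}$.

For Part 1 we first obtain a crude bound on weights from finite differences, as in \cite{Montanaro}. Put $\Delta_vf(x)=f(x+v)-f(x)$. Let $V_j$ consist of the $f\in P_d$ whose $(j+1)$-fold differences all vanish, so that $V_d=P_d$ and $V_0$ is the group of constants. The functional $f\mapsto\Delta_{v_1}\cdots\Delta_{v_j}f(0)$ has weight at most $2^j$. On $V_j$ it is additive in each $v_i$, so it defines a homomorphism $\Phi_j:G^{\otimes j}\to V_j^*$. The common kernel of these functionals on $V_j$ is $V_{j-1}$. By duality for finite abelian groups, the image of $\Phi_j$ is therefore the whole annihilator of $V_{j-1}$.

A tensor in $G^{\otimes j}$ is a list of $r^{j-1}$ rows in $G$, and so is a sum of $r^{j-1}$ simple tensors. By induction on $j$, every functional on $V_{d-1}$ extends to an element of $P_d^*$ of weight $O(r^{d-2})$. Equivalently, every coset of $\Gamma=\mathrm{im}\,\Phi_d$ in $P_d^*$ has a representative of weight $O(r^{d-2})$.

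Take $k$ and $S=S(X)$ from Theorem 1, and let $S'$ be the representative of the coset of $S$. Counting functionals of low weight gives $H(S')=O(r^{d-1})$. Hence $S-S'\in\Gamma$ has entropy $\log|\Gamma|-o(r^d)$. A uniformly chosen preimage $Y\in G^{\otimes d}$ of $S-S'$ then has entropy $r^d-o(r^d)$. Apply Lemma 2, with $W$ constant, to the $r^{d-1}$ rows of $Y$. The difference $\tilde Y-Y$ consists of the bad rows and of a tensor whose rows all lie in $E$. The latter equals $\sum_{l=1}^mY_l\otimes g_l$, where the $g_l$ generate $E$ and $Y_l\in G^{\otimes(d-1)}$, so it is a sum of $mr^{d-2}$ simple tensors. Therefore $\Phi_d(\tilde Y-Y)$ has expected weight $o(r^{d-1})$. By Markov's inequality,
\[
\Phi_d(\tilde Y)=S-S'+\Phi_d(\tilde Y-Y)
\]
has weight at most $k+o(r^{d-1})$ with probability $1-o(1)$. This element is uniform in $\Gamma$. Adding the coset representatives shows that a fraction $1-o(1)$ of $P_d^*$ has weight at most $(1+o(1))k^*$, and Lemma 1 gives Part 1.

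Finally, if $\cB_k$ has density above $1/2$, then it meets $z-\cB_k$ for every $z$, so $\cB_{2k}=P_d^*$. This gives Part 3. \done

\noindent\textbf{Example 1} (Cubic functions)

A cubic function of $r$ qudits requires about $r^3/6$ classical queries. Where they apply, the algorithm of \cite{Montanaro} uses about $2r^2$ quantum queries and the bounds of \cite{CCH,CL} give about $r^2/2$. Theorem 2 shows that the true count is asymptotic to $r^2/6$ in every radix.
\vspace{3 mm}

\noindent\textbf{Example 2} (Quadratic functions)

The hypothesis $d\geq3$ is needed. Let $d=2$ and let $n$ be prime. The values of $z$ on products of two coordinates form a symmetric $r\times r$ matrix whose rank is at most the weight of $z$. A random symmetric matrix has rank $r-o(r)$ with high probability, so $r-o(r)$ queries are necessary, although $k^*=r/2$.

\section{Power Sums in Prime Radix}

In this section $n=p$ is prime. We will add the variables one at a time. At each stage, either the power sum nearly determines the points, or the next variable contributes nearly the largest possible entropy. This dichotomy is Lemma 7.

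If $L$ is a space of linear forms on $G$, then $Lx$ denotes the values of those forms at $x$, and $LX=(Lx_i)_i$. Let $F(L)$ be the space of functions of $x$ that depend only on $Lx$. Note that $F(L)\cap F(L')=F(L\cap L')$. If $\cQ$ is a space of functions, $\Sigma_\cQ X$ denotes the functional $Q\mapsto\sum_iQ(x_i)$ on $\cQ$. A set of indices used as a subscript selects a subtuple.

The first two lemmas show that short sums over any large space of polynomials reveal linear information about the summands.

\begin{lemma}
For $e\geq1$ and $\alpha,\eta\in(0,1)$ there is $\kappa>0$ such that the following holds for large $r$, with $t=\lceil\kappa r^{e-1}\rceil$ and $X$ uniform in $G^t$. Let $L_0$ be spanned by some of the coordinates, and put $\rho(\cQ)=\dim\cQ-\dim(\cQ\cap F(L_0))$. If $\cQ$ is a space of homogeneous multilinear polynomials of degree $e$ with $\rho(\cQ)\geq\alpha r^e$, then some space $L$ of linear forms satisfies
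\[
\rho(L)\geq2^{1-e}\alpha r\quad\mbox{and}\quad H(LX\,|\,\Sigma_\cQ X)\leq\eta rt.
\]
\end{lemma}
\emph{Proof.} For $e=1$, take $\kappa=t=1$ and $L=\cQ$. Let $e\geq2$, and write $\partial_a$ for the partial derivative in coordinate $a$. If $\partial_aQ\in F(L_0)$ for every $a$, then $Q\in F(L_0)$, because each monomial of $Q$ contains at least two variables. Hence $\rho(\cQ)\leq\sum_a\rho(\partial_a\cQ)$.

Starting from $\cQ_0=\cQ$, choose $a_j$ to maximize $\rho(\partial_{a_j}\cQ_{j-1})$, and set
\[
\cD_j=\partial_{a_j}\cQ_{j-1},\qquad\cQ_j=\{Q\in\cQ_{j-1}:\partial_{a_j}Q=0\}.
\]
Each step lowers the dimension, and so $\rho$, by at most $r^{e-1}$. Thus $\rho(\cD_j)\geq\alpha r^{e-1}/2$ for $1\leq j\leq\lceil\alpha r/2\rceil$. Since $H(X)=rt$, the chain rule gives such a $j$ with $H(\Sigma_{\cQ_{j-1}}X\,|\,\Sigma_{\cQ_j}X)\leq2t/\alpha$.

For a set $K$ of indices, form $X^+$ by adding $1$ to coordinate $a_j$ of each $x_i$ with $i\in K$. Then $X^+$ is uniform and $\Sigma_{\cQ_j}X^+=\Sigma_{\cQ_j}X$. By multilinearity, $\Sigma_{\cQ_{j-1}}X^+-\Sigma_{\cQ_{j-1}}X$ determines $\Sigma_{\cD_j}X_K$. Consequently,
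\[
H(\Sigma_{\cD_j}X_K\,|\,\Sigma_\cQ X)\leq H(\Sigma_{\cD_j}X_K\,|\,\Sigma_{\cQ_j}X)\leq4t/\alpha.
\]
Apply the case $e-1$ to $\cD_j$ with parameters $\alpha/2$ and $\eta/4$, obtaining $\kappa'$, $t'$ and $L$. Put $\kappa=\alpha\eta\kappa'/32$. For large $r$ we have $t'\leq t$ and $4t/\alpha\leq\eta rt'/4$. Hence $H(LX_K\,|\,\Sigma_\cQ X)\leq\eta rt'/2$ whenever $|K|=t'$. At most $2t/t'$ such sets cover all the indices. \done

\begin{lemma}
For $e\geq1$ and $\eta\in(0,1)$ there is $\kappa>0$ such that the following holds for large $r$, with $t=\lceil\kappa r^{e-1}\rceil$ and $X$ uniform in $G^t$. For every subspace $\cQ\leq P_e$ there is a space $L$ of linear forms with
\[
\dim\cQ\leq(r+1)^{e-1}(\dim L+1)+\eta r^e\quad\mbox{and}\quad H(LX\,|\,\Sigma_{\cQ\cap F(L)}X)\leq3\eta rt.
\]
\end{lemma}
\emph{Proof.} Choose $L$ to maximize $\dim(\cQ\cap F(L))-\eta r^{e-1}\dim L$, and put $\cR=\cQ\cap F(L)$. Comparison with the space of all linear forms gives $\dim\cQ\leq\dim\cR+\eta r^e$. Since $\dim\cR\leq(\dim L+1)^e$, the first claim follows.

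Start with $L_0=0$, and define $\rho$ from $L_0$ as in Lemma 3. While $\rho(\cR)\geq2\eta^2r^e$, change coordinates so that $L_0$ is spanned by some of them, and pass to the homogeneous multilinear elements of degree $e$ in $\cR$. This costs $O(r^{e-1})$ dimensions. Apply Lemma 3 with parameters $\eta^2$ and $2^{1-e}\eta^3$, and add the resulting forms to $L_0$. There are at most $2^{e-1}\eta^{-2}$ rounds, so at the end $H(L_0X\,|\,\Sigma_\cR X)\leq\eta rt$.

Since $\cR\cap F(L_0)=\cQ\cap F(L\cap L_0)$, the choice of $L$ gives
\[
\eta r^{e-1}\big(\dim L-\dim(L\cap L_0)\big)\leq\rho(\cR)<2\eta^2r^e.
\]
Therefore $H(LX\,|\,L_0X)\leq2\eta rt$, which proves the second claim. \done

The next lemma says that the power sum has no preferred directions, even if we choose the directions after seeing the points. For a tuple $\cL=(L_1,\ldots,L_k)$ of spaces of linear forms, put $\cL X=(L_ix_i)_i$ and $\dim\cL=\sum_i\dim L_i$.

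\begin{lemma}
Let $k=O(r^{d-1})$, let $X$ be uniform in $G^k$, and let $S=S(X)$. If $\cL$ is random, possibly dependent on $X$, and $H(\cL)=o(kr)$, then
\[
\frac{\E\dim\cL}{kr}\,H(X|S)\leq H(\cL X\,|\,S,\cL)+o(r^d).
\]
\end{lemma}
\emph{Proof.} For fixed $\cL$, put $\varphi(\cL)=H(\cL X|S)-\frac{\dim\cL}{kr}H(X|S)$. Submodularity of entropy gives $\varphi(\cL+\cL')+\varphi(\cL\cap\cL')\leq\varphi(\cL)+\varphi(\cL')$, the operations being componentwise. A sum of minimizers is thus a minimizer, so there is a largest one. Permuting the points, or applying one element of $\mathrm{GL}_r(\Z_p)$ to all of them, preserves the law of $X$ and acts bijectively on $S$. The largest minimizer is invariant under both operations, so its components are either all zero or all full. In both cases $\varphi=0$. Hence $\varphi\geq0$.

For random $\cL$, apply Lemma 2 with $W=\cL$. Since $\tilde X$ is independent of $\cL$, the left side of the claim is at most
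\[
H(\cL\tilde X\,|\,S(\tilde X),\cL)\leq H(\cL X\,|\,S,\cL)+H\big(X-\tilde X,\;S-S(\tilde X)\,\big|\,\cL\big).
\]
To bound the last term, record the set of bad indices, both points at each bad index, and the difference in $E$ at each other index. This record has entropy at most $k+o(kr)+km=o(r^d)$ given $\cL$. It determines $X-\tilde X$, and it determines $S-S(\tilde X)$ on the polynomials invariant under translation by $E$. Those polynomials have codimension $O(mr^{d-1})=o(r^d)$ in $P_d$. \done

We now bring in additive combinatorics. Call a subspace $U$ the \emph{hull} of a random vector $A$ if it minimizes $\dim U+2H(A\bmod U)$, ties being broken by a fixed rule. Write $\tau(A)$ for the minimum. The Ruzsa distance is $\mathrm{d}[A;B]=H(A'-B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies of $A,B$. Theorem 1.3 of \cite{GGMT} states that for random variables $A,B$ in an abelian group of torsion $p$, the uniform distribution on some subgroup $U$ is at distance $O(p^3\,\mathrm{d}[A;B])$ from $A$. Twice that distance equals $\dim U+2H(A\bmod U)-H(A)$. Taking $B=-A$, we obtain
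\begin{equation}\label{pfr}
\tau(A)\leq H(A)+c_p\big(H(A_1+A_2)-H(A)\big),
\end{equation}
where $A_1,A_2$ are independent copies of $A$ and $c_p$ depends only on $p$. Our summands will not be independent, so we combine (\ref{pfr}) with the entropic Balog-Szemer\'edi-Gowers argument of \cite{Tao,GGMT}.

\begin{lemma}
Let $A,B$ be jointly distributed in a finite vector space over $\Z_p$, and let $C=A+B$. Averaging over the values $c$ of $C$,
\[
\E\,\tau(A\,|\,C=c)\leq H(A|C)+c_p\big(3I(A;B)+2H(C)-H(A)-H(B)\big).
\]
\end{lemma}
\emph{Proof.} Let $(A_1,B_1)$ and $(A_2,B_2)$ be conditionally independent copies of $(A,B)$ given $C$. Their joint entropy is $2H(A,B)-H(C)$. The vector $D=A_1-B_2=A_2-B_1$ is a function of $(A_1,B_2)$ and also of $(A_2,B_1)$. By submodularity,
\[
H(D)+2H(A,B)-H(C)\leq2H(A)+2H(B).
\]
Since $A_1+A_2=D+C$, it follows that $H(A_1+A_2|C)\leq H(C)+2I(A;B)$. Also $H(A|C)=H(A)+H(B)-I(A;B)-H(C)$. Now apply (\ref{pfr}) for each $c$. \done

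From here on, $e=d-1\geq2$ and $M=\dim P_e=\Theta(r^e)$.

\begin{lemma}
Let $k=O(r^e)$. Let $X\in G^k$ and $b\in\Z_p^k$ be independent and uniform, let $S=S(X)$, and let $T$ be the restriction of $\sum_ib_i[x_i]$ to $P_e$. Fix $\eps\in(0,1)$. If $H(T|S)\leq M-\eps r^e$ along a sequence $r\to\infty$, then $H(X|S)=o(r^d)$ along that sequence.
\end{lemma}
\emph{Proof.} Put $\xi_i=(x_i,b_i)$ and $Y=(S,T)$. For a set $J$ of indices, let $w_J\in P_e^*$ be the restriction of $\sum_{i\in J}[x_i]$. Adding $1$ to $b_i$ for every $i\in J$ preserves the law of $(X,b)$, so
\begin{equation}\label{deficit}
H(w_J|Y)=H(T+w_J\,|\,S,T)\leq H(T+w_J|S)=H(T|S)\leq M-\eps r^e.
\end{equation}
Fix $\eta\in(0,\eps/2)$, and take $\kappa$ and $t$ from Lemma 4. Note that $rt=\Theta(M)$.
\vspace{2 mm}

\emph{Step 1: small sets of points are nearly independent given $Y$.} This is a form of the pinning argument \cite{Montanari}. The pair $Y$ is a sum of $k$ independent, identically distributed terms, one for each $\xi_i$. Let $h(j)$ be the entropy of a sum of $j$ such terms. Let $s_0$ be the largest power of two not exceeding $r^{e-2/3}$, and put $\delta(j)=h(j)-h(j-s_0)\in[0,s_0(r+1)]$. Since $H(\xi_J|Y)=H(\xi_J)+h(k-|J|)-h(k)$, disjoint sets $J,J'$ of size $s_0$ satisfy
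\[
I(\xi_J;\xi_{J'}|Y)=\delta(k-s_0)-\delta(k).
\]
We may assume that $k\geq3s_0\sqrt r$, since otherwise $H(X)=O(r^{d-1/6})$. By telescoping, some $k'=k-js_0$ with $0\leq j\leq\sqrt r$ has $\delta(k'-s_0)-\delta(k')\leq s_0(r+1)/\sqrt r=o(M)$. Replacing $k$ by $k'$ amounts to conditioning on the last $k-k'$ pairs $\xi_i$. This does not increase $H(T|S)$, and it lowers $H(X|S)$ by at most $(k-k')r=o(r^d)$. We may thus assume that $k\geq2s_0\sqrt r$, that (\ref{deficit}) holds, and that
\begin{equation}\label{indep}
I(\xi_J;\xi_{J'}|Y)=o(M)\quad\mbox{uniformly for disjoint $J,J'$ of size at most $s_0$.}
\end{equation}

\emph{Step 2: a partial sum is close to a subspace.} By symmetry, $\theta(s)=H(w_J|Y)\in[0,M]$ depends only on $s=|J|$. The number of powers of two between $r^{e-5/6}$ and $s_0$ tends to infinity, so one of them satisfies $\theta(2s)-\theta(s)\leq o(M)$. Take disjoint sets $J_1,J_2$ of this size $s$, and put
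\[
A=w_{J_1},\quad B=w_{J_2},\quad Z=(Y,A+B),\quad a=H(A|Z).
\]
Let $U'$ be the hull of the law of $A$ given $Z$, so that $U'$ is a function of $Z$. Apply Lemma 6 for each value of $Y$, and use (\ref{indep}) and the choice of $s$. This gives
\begin{equation}\label{hull}
\E\dim U'+2H(A\bmod U'\,|\,Z)\leq a+o(M).
\end{equation}
On the other hand, $a\leq\E\dim U'+H(A\bmod U'\,|\,Z)$. Hence
\begin{equation}\label{small}
H(A\bmod U'\,|\,Z)=o(M).
\end{equation}

\emph{Step 3: a nearby subspace that is independent of some of the points.} Let $R=\lceil r^{1/10}\rceil$, and let $K\subset J_2$ be a union of disjoint blocks $K_1,\ldots,K_R$ of size $t$. Then $|K|=o(s)$, so $J_2$ contains $\ell\to\infty$ disjoint sets of size $|K|$. Let $\zeta_1,\ldots,\zeta_\ell$ be the corresponding subtuples of $\xi$. Permutations of $J_2$ fix $A$, $B$ and $Y$. By the chain rule and (\ref{indep}),
\begin{align*}
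I(A;\xi_K|Z)&\leq I(A,B;\xi_K|Y)\\
&\leq\frac1\ell\sum_{j=1}^\ell\Big(I(\zeta_j;\zeta_{<j}|Y)+I(\zeta_j;A,B\,|\,Y,\zeta_{<j})\Big)\leq o(M)+\frac{2M}{\ell}=o(M).
\end{align*}
Like $Y$, the variable $Z$ is a sum of one term for each index. Let $Z_0$ be the sum of the terms outside $K$. Then $(A,Z_0)$ is independent of $\xi_K$, and the law of $A$ given $(Z,\xi_K)$ is its law given $Z_0$. In particular, $H(A|Z_0)=a-o(M)$. Let $U$ be the hull of this law. It is a function of $Z_0$, and so is independent of $X_K$.

Given $(Z,\xi_K)$, the space $U'$ is fixed and is a candidate in the minimization that defines $U$. By (\ref{hull}),
\begin{equation}\label{hull2}
\E\dim U+2H(A\bmod U\,|\,Z_0)\leq a+o(M).
\end{equation}
As in Step 2, this implies $H(A\bmod U\,|\,Z_0)=o(M)$. The cosets of $A$ modulo $U$ and $U'$ determine its coset modulo $U\cap U'$. Conditioning on $(Z,\xi_K)$ and using (\ref{small}), we find $a\leq\E\dim(U\cap U')+o(M)$. By (\ref{hull}), then, $\E\dim(U'/(U\cap U'))=o(M)$.

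Let $\cQ,\cQ'\leq P_e$ be the annihilators of $U,U'$. The last bound, together with (\ref{deficit}) and (\ref{hull2}), gives
\begin{equation}\label{annih}
\E\dim\big(\cQ/(\cQ\cap\cQ')\big)=o(M),\qquad\E\dim\cQ\geq\eps r^e-o(M).
\end{equation}
Let $L$ be the space that Lemma 4 assigns to $\cQ$, and put $\cR=\cQ\cap F(L)$. Then $\E\dim L\geq(\eps-\eta-o(1))r\geq\eps r/2$ for large $r$.
\vspace{2 mm}

\emph{Step 4: $S$ and $L$ nearly determine $LX_K$.} For each block, define
\begin{align*}
\Lambda_j&=\{LX':X'\in G^t,\ \Sigma_\cR X'=\Sigma_\cR X_{K_j}\},\\
\sigma_j&=\dim\big(\cQ/(\cQ\cap\cQ')\big)+\lceil\log|\Lambda_j|\rceil.
\end{align*}
Given $\cQ$, the tuple $LX_{K_j}$ is uniform and $\Sigma_\cR X_{K_j}$ is a function of it. Hence the conditional mean of $\log|\Lambda_j|$ is exactly the entropy bounded in Lemma 4. With (\ref{annih}), this gives $\E\sigma_j\leq4\eta rt$ for large $r$.

We will condition on
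\[
W=\big(Z,\ L,\ (w_{K_j}\bmod U')_{1\leq j\leq R},\ (\sigma_j)_{1\leq j\leq R}\big),
\]
and we first check that this costs little. Fix $K_0\subset J_1$ of size $t$. Permutations of $J_1\cup J_2$ fix $Z$, so (\ref{small}) also holds with $A-w_{K_0}+w_{K_j}$ in place of $A$. Therefore $H(w_{K_j}-w_{K_0}\bmod U'\,|\,Z)=o(M)$, uniformly in $j$. Each of $T$, $A+B$ and $w_{K_0}$ has entropy at most $M$, while $H(L)\leq r^2=O(M)$ and $H(\sigma_j)=O(\log r)$. It follows that
\begin{equation}\label{cheap}
H(W|S)\leq O(M)+o(RM)=o(r|K|).
\end{equation}

Now fix $j$ and a value of $W$. For each value that $LX_{K_j}$ can still take, select one outcome of $\xi$ that produces it together with this value of $W$. To each selected outcome we attach $\sigma_j$ equations of degree at most $e$ in an unknown $X'\in G^t$:
\begin{itemize}
\item[(i)] the equations $\sum_iQ(x_i')=\sum_{i\in K_j}Q(x_i)$, for $Q$ in a basis of a complement of $\cQ\cap\cQ'$ in $\cQ$;
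\item[(ii)] $\lceil\log|\Lambda_j|\rceil$ affine equations in $LX'$ whose only solution in $\Lambda_j$ is $LX_{K_j}$.
\end{itemize}
The equations (ii) exist because that many random affine equations through $LX_{K_j}$ leave, on average, fewer than one other solution in $\Lambda_j$.

The block of each selected outcome satisfies its own equations. Suppose that the block $X'$ of a different selected outcome satisfied them too. The two outcomes have the same $W$, so they have the same $L$ and $\cQ'$, and their block sums agree on $\cQ'$. By (i), the sums agree on all of $\cQ$, where $\cQ$ is the space of the first outcome. Hence $LX'\in\Lambda_j$, and (ii) forces $LX'=LX_{K_j}$, a contradiction.

Write the equations as $q=0$. The product of the polynomials $1-q^{p-1}$ is then $1$ on the block of its own outcome and $0$ on the blocks of all the others. These products are linearly independent polynomials in $rt$ variables, of degree at most $g=(p-1)e\sigma_j$. As in the linear algebra proof of the Sauer-Shelah lemma, we conclude by counting dimensions: the number of values of $LX_{K_j}$ is at most
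\[
\binom{rt+g}{g}=\sum_l\binom{rt}{l}\binom{g}{l}\leq\sum_l\frac{(rtg)^l}{(l!)^2}\leq\exp\big(2\sqrt{rtg}\big).
\]
By concavity of the square root, $H(LX_{K_j}|W)\leq c\sqrt\eta\,rt$, where $c$ depends only on $p$ and $d$. Summing over $j$ and adding (\ref{cheap}) yields
\[
H(LX_K\,|\,S,L)\leq(c\sqrt\eta+o(1))\,r|K|.
\]

\emph{Step 5: conclusion.} Split the indices into groups of size $|K|$, leaving $o(k)$ over. Permuting the indices, which fixes $S$, gives each group its own random space $L$ with the same properties. Assign that space to all indices of the group, and the zero space to the leftover indices. The resulting tuple has $H(\cL)\leq kr^2/(Rt)=o(kr)$, because $t\geq\kappa r$. Lemma 5 now gives
\[
(\eps/2-o(1))\,H(X|S)\leq c\sqrt\eta\,kr+o(r^d).
\]
Since $kr=O(r^d)$ and $\eta$ can be arbitrarily small, the lemma follows. \done

\noindent\emph{Proof of Theorem 1 for prime $n$.} Let $k=\lceil k^*\rceil$, and let $h_m$ be the entropy of the power sum of $k$ uniform points in $\Z_p^m$. If coordinate $m+1$ of the $i$th point is called $b_i$, then the power sum in $m+1$ variables determines the pair $(S,T)$ of Lemma 7 in $m$ variables. Thus $h_{m+1}-h_m\geq H(T|S)\geq0$, while $H(X|S)=km-h_m$.

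Fix $\eps\in(0,1)$. For large $r$, every $m\leq r$ satisfies
\[
h_m\geq km-\eps r^d\qquad\mbox{or}\qquad h_{m+1}-h_m\geq\binom me-\eps r^e.
\]
Indeed, the first alternative is trivial for $m\leq\eps r$. A sequence of failures with $m>\eps r$ would have $k=O(m^e)$ and would contradict Lemma 7 in $m$ variables. Let $m_0\leq r$ be the largest $m$ for which the first alternative holds. Then
\[
h_r\geq km_0+\sum_{m_0<m<r}\binom me-2\eps r^d\geq\frac{r^{d-1}m_0+r^d-m_0^d}{d!}-2\eps r^d-O(r^{d-1}).
\]
The fraction is at least $N$, and $\eps$ is arbitrary. The matching upper bound is $h_r\leq kr$. \done

\section{Power Sums in Radix \emph{n}}

To pass from $p$ to its powers, we show that the derivative of the power sum map has almost full rank at random points over $\Z_p$. Let $\cH$ be the space of formal homogeneous polynomials of degree $d$ in $r$ variables over $\Z_p$. Let $\cH(L)$ be the subspace of polynomials in the linear forms of $L$. We regard the gradient $\nabla f(x)$ as a linear form.

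\begin{lemma}
Let $d\geq3$ and $k=\lceil k^*\rceil$, and let $X$ be uniform in $(\Z_p^r)^k$. The space $\cI(X)=\{f\in\cH:\nabla f(x_i)=0\mbox{ for all }i\}$ has expected dimension $o(r^d)$.
\end{lemma}
\emph{Proof.} For fixed $L$ of dimension $m$, the number $D(m)=\E\dim(\cI(X)\cap\cH(L))$ depends only on $m$. We have $\cH(L)\cap\cH(L')=\cH(L\cap L')$ and $\cH(L)+\cH(L')\subseteq\cH(L+L')$. Taking $\dim(L\cap L')=m-1$ gives $D(m-1)+D(m+1)\geq2D(m)$. As $D(0)=0$, it follows that $D(m)\leq\frac mrD(r)$.

Let $x,v_1,v_2,\ldots$ be further independent uniform points. Put
\[
\cI_j=\cI(X)\cap\cH(\{v_1,\ldots,v_j\}^\perp),\qquad g_j=\E\dim\nabla\cI_j(x),
\]
where $\nabla\cI_j(x)=\{\nabla f(x):f\in\cI_j\}$. The numbers $g_j\in[0,r]$ are nonincreasing, so $g_j-g_{j+1}\leq\sqrt r$ for some $j\leq\sqrt r$. Fix this $j$, and put $L=\nabla\cI_j(x)$ and $x'=x+v_{j+1}$. Then $\E\dim L\leq g_0$, and $x'$ is uniform and independent of $(\cI_j,L)$. Elements of $\cI_{j+1}$ have the same gradient at $x$ and $x'$, so $\nabla\cI_{j+1}(x)\subseteq L\cap\nabla\cI_j(x')$. Hence the condition $\nabla f(x')\in L$ has expected codimension at most $\sqrt r$ in $\cI_j$.

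Impose this condition at $\lceil r^{d-3/4}\rceil$ independent uniform points. In coordinates for which $L$ is a coordinate subspace, also require $f$ to be multilinear. The remaining subspace has expected codimension $O(r^{d-1/4})$ in $\cI(X)$. A nonzero multilinear polynomial of degree $d-1$ is nonzero at a uniform point with probability at least $2^{1-d}$, and there are $p^{O(r^{d-1})}$ such polynomials. With probability $1-o(1)$, therefore, none vanishes at all the sampled points. In that event, each remaining $f$ has $\partial_af=0$ for all coordinates $a$ outside $L$, and so lies in $\cH(L)$. Thus
\[
\E\dim(\cI(X)\cap\cH(L))\geq D(r)-o(r^d).
\]

Since $H(L)\leq r^2=o(kr)$, we may apply Lemma 2 with $W=L$. A polynomial of $\cI(X)$ belongs to $\cI(\tilde X)$ if it lies in $\cH(E^\perp)$ and has zero gradient at $\tilde x_i$ for each bad $i$. These conditions have expected codimension $o(r^d)$. As $\tilde X$ is independent of $L$,
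\[
D(r)\leq\E\,D(\dim L)+o(r^d)\leq\frac{g_0}{r}D(r)+o(r^d).
\]
That is, $(1-g_0/r)D(r)=o(r^d)$.

Finally, impose the conditions defining $\cI(X)$ one point at a time. Each point removes at least $g_0$ dimensions on average, because the earlier spaces contain $\cI(X)$. Hence $D(r)\leq\dim\cH-kg_0\leq(1-g_0/r)N+O(r^{d-1})$. Multiplying by $D(r)$ gives $D(r)^2=o(r^{2d})$. \done

\noindent\emph{Proof of Theorem 1.} Knowing $S(X)$ is equivalent to knowing the sum over the points of each monomial of degree at most $d$. By the Chinese remainder theorem, these sums split into independent parts, one for each prime power in $n$. It suffices to treat $n=p^u$ and to show that the entropy to base $p$ is at least $uN-o(r^d)$.

Let $S_j$ be the list of sums modulo $p^j$. Section 3 gives $H(S_1)=N-o(r^d)$. For $1\leq j<u$, write $x_i\equiv x_i^0+p^jz_i\pmod{p^{j+1}}$, where $x_i^0$ is the residue modulo $p^j$. The $z_i$ are uniform in $\Z_p^r$ and independent of these residues. For every integer polynomial $f$,
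\[
\sum_if(x_i)\equiv\sum_if(x_i^0)+p^j\sum_i\nabla f(x_i^0)\cdot z_i\pmod{p^{j+1}}.
\]
The linear map sending $(z_i)$ to the functional $f\mapsto\sum_i\nabla f(x_i^0)\cdot z_i$ on $\cH$ has rank $\dim\cH-\dim\cI(X\bmod p)$. By Lemma 8,
\[
H(S_{j+1}|S_j)\geq H(S_{j+1}\,|\,X\bmod p^j)\geq N-o(r^d).
\]
Summing over $j$ completes the proof. \done

\section{Applications and Conclusion}

For fixed $d\geq3$ and any fixed radix, an optimal interpolation algorithm extracts $(1-o(1))r$ coefficients per quantum query. The rate that the multi-valued Deutsch-Jozsa algorithm achieves on affine functions thus persists for cubic and higher degrees.

The proof also has consequences for coding theory. When $n=2$, the dual code of $P_d$ is the Reed-Muller code $\mathrm{RM}(r-d-1,r)$. The distance of a word from this code is the weight of its syndrome in $P_d^*$. By Theorem 2 and Lemma 1, all but a vanishing fraction of words lie at distance $(1+o(1))r^{d-1}/d!$ from the code, which matches the sphere-covering bound. Every word lies within distance $(2+o(1))r^{d-1}/d!$. The Cohen-Litsyn upper bound on this covering radius \cite{CL} is asymptotic to $r^{d-1}/(d-1)!$, which is larger by a factor of $d/2$.

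A second application is to circuit synthesis. A diagonal $r$-qubit operator built from CNOT gates and powers of the $T$ gate is described by a vector in $\Z_8^{2^r-1}$. Amy and Mosca \cite{AM} showed that its least $T$-count over this gate set is the distance from that vector, reduced modulo 2, to the punctured code $\mathrm{RM}(r-4,r)$. Puncturing changes distances by at most one. A uniformly random such operator therefore has $T$-count $(1/6+o(1))r^2$ over this gate set with probability $1-o(1)$. Every such operator has $T$-count at most $(1/3+o(1))r^2$, compared with about $r^2/2$ in \cite{AM,Vandaele}.

These results count queries and $T$ gates only. We have no efficient way to find the representations used in Lemma 1, so the interpolation algorithm is not known to run in polynomial time. We also give no rate for the $o(1)$ terms. For interpolation with certainty, the leading constant is now confined between $1/d!$ and $2/d!$, and its value remains open.

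\section*{Appendix}

Here $r$ and $d$ are fixed and the radix is a large prime $p$. Put $J=\binom{r+d}{d}$. Let $k_{\mathbf C}$ be the least $k$ for which the map $\Psi$ sending $(x_i,y_i)_{i\leq k}$ to the $J$ weighted monomial sums $\sum_iy_ix_i^\alpha$, $|\alpha|\leq d$, has dense image over $\mathbf C$. For $d\geq3$ this number is $\lceil J/(r+1)\rceil$, apart from four exceptional pairs $(r,d)$ \cite{AH}. Chen, Childs and Hung \cite{CCH} conjectured that $2k_{\mathbf C}$ queries succeed with probability tending to one over large finite fields. For prime fields, a short argument gives more.

\begin{theorem}
For primes $p\to\infty$, each $f\in P_d$ can be identified with $k_{\mathbf C}+1$ queries and error probability $O(p^{-2})$.
\end{theorem}
\emph{Proof.} Let $k=k_{\mathbf C}$ and $p>d$, so that $P_d^*\cong\Z_p^J$. Since $\Psi$ has dense image over $\mathbf C$, some $J\times J$ minor of its Jacobian is a nonzero integer polynomial. For large $p$, the Schwartz-Zippel lemma shows that this minor is nonzero modulo $p$ on at least half of all inputs. We can thus fix all but the $J$ variables indexing its columns so that it is nonzero on at least $p^J/2$ of the remaining inputs. By B\'ezout's theorem, each value of the restricted map has at most $(d+1)^J$ nonsingular preimages. Hence $\cB_k$ has density $\beta\geq\frac12(d+1)^{-J}$.

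Let $\nu$ be the law of $y[x]$ for uniform $x$ and $y$. Its Fourier coefficient at a nonzero $f\in P_d$ is $\Pr[f(x)=0]\leq d/p$. By Parseval's identity, the mean square of $\mathbf 1_{\cB_k}*\nu-\beta$ is at most $\beta d^2/p^2$. The convolution vanishes outside $\cB_{k+1}$, so the complement of $\cB_{k+1}$ has density at most $d^2/(\beta p^2)$. Lemma 1 completes the proof. \done

\end{document}
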